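\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{{\sf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact asymptotics of the spectral gap distribution\\
for random unistochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The squared moduli of the entries of a Haar distributed $N\times N$ unitary
matrix define a Markov chain whose spectral gap is known to tend to 1. We find
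the exact asymptotics of the distribution function of the gap,
\[
F_N(g)\sim \frac Ne\,g^{N-1}\exp\frac{1}{2\,(N(1-g)^2-1)},
\]
uniformly in $0<g\le 1-(1+\eps)N^{-1/2}$. Throughout this range a small gap is
caused by a single state that traps the chain. As a consequence, the $k$th
absolute moment of the second eigenvalue is at most $(1+o(1))N^{-k/2}$, which
confirms a conjecture of Berkolaiko.
\end{abstract}

\section{Introduction}

In the quantum graph model of Kottos and Smilansky \cite{KS}, one step of the
quantum evolution is a unitary matrix $U$. One step of the classical evolution
is the doubly stochastic matrix
\begin{equation}\label{eq:M}
M_{ij}=|U_{ij}|^2 .
\end{equation}
Order the eigenvalues $1,\lambda_2,\dots,\lambda_N$ of $M$ by decreasing
modulus. The classical relaxation rate is measured by the spectral gap
$g(M)=1-|\lambda_2|$. Tanner \cite{Tan} proposed the size of this gap as a
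criterion for the quantum spectrum to have random matrix statistics.

This led Berkolaiko \cite{B01} to ask for the distribution function
$F_N(g)=\Pr\{g(M)\le g\}$ when $U$ is Haar distributed. He proved that
$\E|\lambda_2|\to0$, or equivalently that $F_N(g)\to0$ for each $g<1$. His
numerical data, and those of \.Zyczkowski, Ku\'s, S{\l}omczy\'nski and Sommers
\cite{ZKSS}, indicate that $|\lambda_2|$ is of order $N^{-1/2}$. In \cite{B06}
he proved $\E|\lambda_2|^6=O(N^{-2})$ and conjectured that
$\E|\lambda_2|^k=O(N^{-k/2})$ for every $k$. The sixth moment bound, which gives
$F_N(g)=O(N^{-2})$ for fixed $g$, is the best estimate we know of in the
literature.

More is known about rare events for matrices with independent entries. For
Wigner matrices with tails heavier than Gaussian, Bordenave and Caputo
\cite{BCap} and Augeri \cite{Au16} showed that large deviations of the spectrum
come from a sparse set of large entries. Large deviations of the spectral
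radius for independent subgaussian entries were studied by Han \cite{Han}.
These results concern the logarithm of the probability. They do not apply to
\eqref{eq:M}, whose entries are tied together by unitarity.

We ask for the asymptotic form of $F_N(g)$ itself, including the prefactor.
Theorem~\ref{th} gives it, with relative error $O(N^{-1/2+\delta})$, for
arbitrarily small gaps and all the way to the scale $1-g\asymp N^{-1/2}$.

\section{Preliminaries}

\begin{defn}
CUE$(N)$ is the group of $N\times N$ unitary matrices with its Haar probability
measure. For a matrix or vector $A$, let $S(A)$ be the array of squared moduli
of its entries. Throughout, $U$ is drawn from CUE$(N)$ and $M=S(U)$.
\end{defn}

Let $\one$ be the vector of ones and $\Pi$ the orthogonal projection onto
$\one^\perp$, in the dimension given by the context. Put
\[
B=\Pi M\Pi=M-N^{-1}\one\one^T,\qquad X=\sqrt N\,B,\qquad n=N-1 .
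\]
Then $|\lambda_2|$ is the spectral radius of $B$. We write $\|\cdot\|$ for the
operator or Euclidean norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The
norms $\|\cdot\|_\infty$ and $\|\cdot\|_1$ are the maximum and the sum of the
moduli of the \emph{entries}. The entrywise product is $\circ$, and
$\tr=N^{-1}\Tr$. Constants $c,C>0$ may change from line to line, and $N$ is
always large.

\begin{defn}
An event holds with \emph{very high probability} if its complement has
probability at most $\exp(-N^c)$ for some $c>0$. We write $\xi\prec\zeta$, or
$\xi=O_\prec(\zeta)$, if for each $\eta>0$ the bound $|\xi|\le N^\eta\zeta$
holds with very high probability.
\end{defn}

We use three known results. The first is the concentration of Haar measure
\cite[Appendix]{MM}.

\begin{fact}\label{f:conc}
Let $f$ be a real function of one or two independent {\rm CUE}$(N)$ matrices
which is $\ell$-Lipschitz for the Hilbert--Schmidt distance. Then
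$\Pr\{|f-\E f|>t\}\le2\exp(-cNt^2/\ell^2)$. In particular, if a set $\mathcal R$
has probability at least $1/2$ and $s\ge1$, then with probability at least
$1-e^{-s}$ the random point lies within squared distance $Cs/N$ of $\mathcal R$.
\end{fact}

\begin{rem}
We combine the last statement with the decomposition
\begin{equation}\label{eq:split}
S(A_0+H)=S(A_0)+E+S(H),\qquad \|E\|_2\le2\|A_0\|_\infty\|H\|_2,\qquad
\|S(H)\|_1=\|H\|_2^2,
\end{equation}
where $E=2\re(\bar A_0\circ H)$. Even a rather unlikely $M$ is thus a typical one
plus a small matrix plus a matrix of controlled total mass. Concentration is
used in a similar spirit in \cite{Au17}.
\end{rem}

The second result describes blocks of $U$; see \cite{Col}.

\begin{fact}
If $A$ is a fixed $k\times k$ block of $U$ and $k\le N/2$, the eigenvalues of
$I-A^*A$ have density proportional to
$\prod_{i<j}(y_i-y_j)^2\prod_iy_i^{N-2k}$ on $[0,1]^k$.
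\end{fact}

It follows that, for $0<y\le1$,
\begin{equation}\label{eq:block}
\Pr\{\|I-A^*A\|\le y\}=y^{k(N-k)},\qquad
\Pr\{\det(I-A^*A)\le y\}\le N^{k^2}y^{N-2k}.
\end{equation}
The first formula holds because the density is homogeneous. The second is
Markov's inequality, since Selberg's integral gives
\[
\E\det(I-A^*A)^{-(N-2k)}
=\prod_{j=0}^{k-1}\frac{j!\,(N-k+j)!}{(k+j)!\,(N-2k+j)!}\le N^{k^2}.
\]
Taking $k=1$ shows that $\Pr\{1-M_{ij}\le y\}=y^n$, and so
$\|U\|_\infty\prec N^{-1/2}$.

The third result is a case of the large deviation bounds of
\cite[Appendix B]{EYY}.

\begin{fact}\label{f:quad}
Let the components of $\xi$ be independent, and either all uniform on the unit
circle or all standard exponential variables minus $1$. Uniformly over
deterministic vectors $a$ and matrices $K$,
\[
a^T\xi\prec\|a\|,\qquad \xi^*K\xi-\Tr K\prec\|K\|_2 .
\]
\end{fact}

\section{A trap and a conjecture}\label{s:trap}

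One way to make the gap small is to make one state hard to leave. Let
$h=1-M_{11}$, so that $\Pr\{h\le y\}=y^n$. The Haar measure is invariant under
multiplication on either side by unitary matrices fixing the first basis
vector. Hence, up to an overall phase,
\begin{equation}\label{eq:U}
U=\begin{pmatrix}\sqrt{1-h}&\sqrt h\,v^*\\ \sqrt h\,u&D\end{pmatrix},
\qquad D=V-(1+\sqrt{1-h})\,uv^*,
\end{equation}
where $u=V_1e_1$, $v=V_2e_1$, $V=V_1V_2^*$, and $V_1,V_2$ are CUE$(n)$ matrices
independent of each other and of $h$. Thus $u$ and $v$ are independent uniform
unit vectors. Given them, $V$ is uniform among the unitary matrices with
$Vv=u$. For fixed $h$, each of $u$, $v$ and $D$ is a 2-Lipschitz function of
$(V_1,V_2)$.

Define unit vectors $\phi_i=\sqrt{N/n}\,(e_i-\one/N)$, and put
\[
\gamma=Nh/n,\qquad p=\Pi S(v),\qquad q=\Pi S(u),\qquad B'=\Pi S(D)\Pi .
\]
The space $\one^\perp$ is the orthogonal sum of the line through $\phi_1$ and
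the subspace where the first coordinate vanishes. In this decomposition
\begin{equation}\label{eq:B}
B=\begin{pmatrix}1-\gamma&\sqrt{\gamma h}\,p^T\\ \sqrt{\gamma h}\,q&B'\end{pmatrix}.
\end{equation}
Outside the spectrum of $B'$, the eigenvalues of $B$ are therefore the roots,
with multiplicity, of
\begin{equation}\label{eq:root}
1-\lambda=\gamma\,\bigl(1-h\,\sigma(\lambda)\bigr),\qquad
\sigma(z)=p^TR'(z)q,\qquad R'(z)=(z-B')^{-1}.
\end{equation}
If $\gamma\le1$ and a root satisfies $|\lambda|\ge1-g$, the triangle inequality
gives
\begin{equation}\label{eq:ineq}
g\ge h\,\bigl(1-h|\sigma(\lambda)|\bigr).
\end{equation}

These identities suggest a guess. Neglecting $\sigma$ gives
$g(M)\approx\gamma$. Since any of the $N$ states can be the trap, one expects
$F_N(g)\approx N(ng/N)^n\approx Ng^n/e$. If $B'$ behaves like a matrix with
independent entries, then $ng\,\sigma(1-g)$ should be nearly Gaussian with
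variance
\[
\nu=\frac1{N(1-g)^2-1};
\]
compare the results on outliers in \cite{Tao,BCapi}. This fluctuation would
multiply the probability by $e^{\nu/2}$. We now prove that the guess is right.

\section{Proof of the conjectured formula}

\begin{theorem}\label{th}
Fix $\eps>0$ and $0<\delta<1/4$. Uniformly in $0<g\le1-(1+\eps)N^{-1/2}$,
\begin{equation}\label{eq:main}
F_N(g)=\frac Ne\,g^{N-1}\exp\left(\frac1{2\,(N(1-g)^2-1)}\right)
\Bigl(1+O(N^{-1/2+\delta})\Bigr).
\end{equation}
Moreover, conditionally on $g(M)\le g$, the following holds with probability
tending to one, uniformly in the same range: $\lambda_2$ is real and positive,
$|\lambda_3|<(1+\eps/2)N^{-1/2}$, and $|M_{ii}-\lambda_2|\le N^{-1+\delta}$ for
some state $i$.
\end{theorem}

The proof occupies the rest of this section. We set
\[
x=1-g,\qquad \rho=(1+\eps/2)N^{-1/2},
\]
and all estimates are uniform in $g$. We first bound the resolvent of a typical
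$B$. We then show that a small gap requires a trap, analyse \eqref{eq:root},
and integrate over $h$.

\subsection{The resolvent of a typical matrix}

As in \cite{Gem,BY}, we approach the spectral radius through high powers. We
estimate them by integration by parts on the unitary group, a tool applied to
a different spectral gap problem by Hastings \cite{Has}.

\begin{lemma}\label{l:pow}
Let $L=\lceil\log^2N\rceil$. Uniformly in $1\le k,m\le L$,
\[
\|X^m\|\prec1,\qquad \|X^m\|_\infty\prec N^{-1/2},\qquad
\tr X^k(X^T)^m-\delta_{km}\prec N^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: integration by parts.} Let $(K_\alpha)$ be an orthonormal basis
of the Hermitian matrices, and let
$\partial_\alpha f(U)=(2N)^{-1/2}\frac{d}{dt}f(e^{itK_\alpha}U)|_{t=0}$. From
$\sum_\alpha(K_\alpha)_{ij}(K_\alpha)_{kl}=\delta_{il}\delta_{jk}$ one computes
$\sum_\alpha\partial_\alpha^2X=-X$ and
\[
\tau_{ij,kl}:=\sum_\alpha\partial_\alpha X_{ij}\,\partial_\alpha X_{kl}
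=\delta_{ik}\delta_{jl}M_{ij}-\re\bigl(U_{ij}\bar U_{kj}U_{kl}\bar U_{il}\bigr).
\]
Invariance of the measure gives
$\E X_{ij}f=\sum_\alpha\E\,\partial_\alpha X_{ij}\,\partial_\alpha f$. So if $w$
is a product of letters $X$ and $X^T$ beginning with $X$, then
\begin{equation}\label{eq:SD}
\E\tr w=\sum_{w=XAX^TA'}\E\,\Gamma(A,A')+\sum_{w=XAXA'}\E\,\widetilde\Gamma(A,A'),
\end{equation}
where $\Gamma(A,A')=N^{-1}\sum\tau_{ij,kl}A_{jl}A'_{ki}$ and
$\widetilde\Gamma(A,A')=N^{-1}\sum\tau_{ij,kl}A_{jk}A'_{li}$.

The quartic part of $\tau$ contributes $-\re\tr U(U^*\circ A)U(U^*\circ A')$ to
$\widetilde\Gamma$. With $\av A=N^{-1/2}\|A\|_2$, this gives
\begin{equation}\label{eq:twist}
|\widetilde\Gamma(A,A')|\le2\|M\|_\infty\av A\av{A'} .
\end{equation}

Next let $\mathcal X=\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$.
Then $\sum_\alpha(\partial_\alpha\mathcal X)^2=(I-MM^T)\oplus(I-M^TM)\le I$. As in
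the proof of the matrix Khintchine inequality \cite{Tro}, diagonalising
$\mathcal X$ and using Young's inequality gives
\[
\E\Tr\mathcal X^{2r}=\sum_\alpha\sum_{m=0}^{2r-2}
\E\Tr(\partial_\alpha\mathcal X)\mathcal X^m(\partial_\alpha\mathcal X)\mathcal X^{2r-2-m}
\le(2r-1)\,\E\Tr\mathcal X^{2r-2}.
\]
Hence $\E\|X\|^{2r}\le N(2r-1)!!$ for all $r$, and
$\Pr\{\|X\|>t\}\le CNe^{-t^2/4}$.

\emph{Step 2: the induction.} Fix an integer $r_*\ge100$ and put
$\Lambda=N^{2/(3r_*)}$. Let $\Omega_l$ be the event that
\[
\|M\|_\infty\le\Lambda/N,\qquad\|X\|\le\Lambda^{1/8},\qquad
\|X^m\|\le\Lambda\quad(m\le l).
\]
We prove that $\Pr(\Omega_l^c)\le l\exp(-\Lambda^{1/5})$ for $l\le L$. The case
$l=1$ follows from Step 1 and \eqref{eq:block}. Assume the bound for some
$l\le L$. Constants and thresholds on $N$ below depend only on $r_*$.

A \emph{factor} is a matrix $X^m$ or $(X^T)^m$ with $0\le m\le l$. A \emph{word}
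is a product of at most $2r_*+1$ factors. Words always have norm at most
$\exp(C\log^3N)$. Events of probability $O(L\exp(-\Lambda^{1/5}))$ therefore
change the expectations below by less than any power of $N$.

On $\Omega_l$ the map $U\mapsto X$ is $2\Lambda^{1/2}$-Lipschitz. By telescoping,
a word with $a$ factors is $\Lambda^{a+2}$-Lipschitz there. A real function
which is $\ell$-Lipschitz on $\Omega_l$ extends to the whole group with the same
constant. By Fact~\ref{f:conc}, each such function used below is then within
$\ell\Lambda N^{-1/2}$ of its mean on $\Omega_l$, except with probability
$2e^{-c\Lambda^2}$. We use this for polynomially many functions: the entries of
words, the entries of the matrices $\Phi$ in Step 3 (for $U$ and for $U^T$), and
the norms in Step 5. Let $\Omega'\subset\Omega_l$ be the event that all these
bounds hold. Then $\Pr(\Omega_l\setminus\Omega')\le\exp(-\Lambda^{1/5})$, so it
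suffices to show that $\Omega'\subset\Omega_{l+1}$. Pointwise estimates from now
on are made on $\Omega'$.

\emph{Step 3: factorisation.} Let $A$ and $A'$ be words with $a$ and $a'$
factors. We claim that
\begin{equation}\label{eq:fact}
|\Gamma(A,A')-\tr A\,\tr A'|\le CN^{-1}
\min\{\Lambda^{a+4}\av{A'},\ \Lambda^{a'+4}\av{A}\}.
\end{equation}
Replacing $U$ by $U^T$ exchanges the roles of the two words, so we prove only
the first bound. We have $\Gamma(A,A')=\tr\Sigma A'$, where
\[
\Sigma=\sum_\alpha(\partial_\alpha X)A(\partial_\alpha X)^T=\diag(Md)-\Phi,\qquad
d_j=A_{jj},\qquad \Phi_{ik}=\re\,\omega_{ik}^TA\,\bar\omega_{ik},
\]
and $\omega_{ik}$ is the vector $(U_{ij}\bar U_{kj})_j$. Note that
$\Sigma=\Pi\Sigma\Pi$. By invariance under conjugation with permutations,
$\E A$ and $\E\Phi$ are linear combinations of $I$ and $\one\one^T$.

It follows that $Md-(\tr A)\one=B(d-\E d)$, which has norm at most
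$\Lambda^{a+4}N^{-1/2}$. On $\Omega_l$ the vector $\omega_{ik}$ has norm at most
$(\Lambda/N)^{1/2}$ and is $2(\Lambda/N)^{1/2}$-Lipschitz. So $\Phi_{ik}$ is
bounded there by $\Lambda^{a+1}/N$ and is $2\Lambda^{a+3}/N$-Lipschitz. Both
$\Phi-\E\Phi$ and $\Pi(\E\Phi)\Pi=(\E\Phi_{11}-\E\Phi_{12})\Pi$ thus have
Hilbert--Schmidt norm $O(\Lambda^{a+4}N^{-1/2})$. Altogether
\[
\|\Sigma-(\tr A)\Pi\|_2\le C\Lambda^{a+4}N^{-1/2}.
\]
This proves \eqref{eq:fact}, since $\Pi A'=A'$ unless $A'=I$, and
$\tr\Pi=1-1/N$.

\emph{Step 4: one and two factors.} For $1\le m\le l$, \eqref{eq:SD} and
\eqref{eq:twist} give $\E\tr X^m=O(L\Lambda^3/N)$. As $\E X^m$ is a multiple of
$\Pi$, concentration gives
\begin{equation}\label{eq:one}
|\tr X^m|\le\|X^m\|_\infty\le C\Lambda^4N^{-1/2}.
\end{equation}
Apply \eqref{eq:SD} to $w=X^k(X^T)^m$ with $k,m\ge1$. By
\eqref{eq:twist}--\eqref{eq:one}, only the term with $A'=I$ in the first sum
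matters, and
$\E\tr w=\E\tr X^{k-1}(X^T)^{m-1}+O(L\Lambda^6N^{-1/2})$. Iteration and
concentration give
\begin{equation}\label{eq:two}
\tr X^k(X^T)^m=\delta_{km}+O(\Lambda^7N^{-1/2}),\qquad0\le k,m\le l .
\end{equation}

\emph{Step 5: higher norms.} Put
$\mu_r=\max_{0\le m\le l}\bigl[\tr(X^m(X^T)^m)^r\bigr]^{1/2r}\ge1$. We show by
induction on $r\le r_*$ that $\mu_r\le L^{C_r}$. The case $r=1$ follows from
\eqref{eq:two}. Let $r\ge2$. By H\"older's inequality and the bound on
$\mu_{r-1}$, a word $A$ with $a$ factors satisfies
\begin{equation}\label{eq:holder}
\av A\le L^C\Lambda^{(a-r+1)_+},\qquad|\tr A|\le L^C\Lambda^{(a-2r+2)_+}.
\end{equation}
Fix $m\le l$. For $0\le j\le m$ consider the word with $2r$ alternating factors
\[
w_j=X^j(X^T)^mX^m\cdots X^m(X^T)^j ,
\]
and apply \eqref{eq:SD} to $w_j$ with $j\ge1$. There are $O(L)$ terms, each with
$a+a'=2r+1$. Use \eqref{eq:holder} for the longer of $A$ and $A'$. The
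right-hand sides of \eqref{eq:twist} and \eqref{eq:fact} are then at most
$L^C\Lambda^{r+6}/N\le N^{-1/4}$.

It remains to bound the products $\tr A\,\tr A'$. We sort them by the factor
containing the selected letter $X^T$.
\begin{itemize}
\item It is the last factor. If $A'=I$, the product is $\tr w_{j-1}$. Otherwise
it is $o(1)$ by \eqref{eq:one} and \eqref{eq:holder}.
\item It is the second factor, so $A=X^{j-1}(X^T)^i$. If $i\ne j-1$, the product
is $o(1)$ by \eqref{eq:two} and \eqref{eq:holder}. If $i=j-1$, then
$\tr A'=\tr(X^m(X^T)^m)^{r-1}$ by cyclicity, and the product is $O(L^C)$.
\item It is any other factor. Then $a,a'\le2r-2$, and the product is $O(L^C)$.
\end{itemize}
Thus $\E\tr w_j\le\E\tr w_{j-1}+L^C$. Also $\E\tr w_0\le L^C$, so
$\E\tr w_m\le L^C$. The norm $(\tr w_m)^{1/2r}$ is $\Lambda^3$-Lipschitz on
$\Omega_l$, so it exceeds its mean by at most 1. This proves $\mu_r\le L^{C_r}$.

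Finally,
\[
\|X^{l+1}\|\le\|X\|\,N^{1/2r_*}\mu_{r_*}\le\Lambda^{7/8}L^C\le\Lambda ,
\]
which completes the induction on $l$. Since $r_*$ is arbitrary, the case $l=L$,
with \eqref{eq:one} and \eqref{eq:two}, gives the lemma.
\end{proof}

\begin{lemma}\label{l:res}
With very high probability $R(z)=(z-B)^{-1}$ exists for all
$|z|\ge(1+\eps/4)N^{-1/2}$. Simultaneously for these $z$,
\[
\|zR(z)\|\prec1,\qquad\|zR(z)-I\|_\infty\prec N^{-1/2},\qquad
N^{-2}\|R(z)\|_2^2=\frac1{N|z|^2-1}+O_\prec(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
If $\|X^m\|\le N$ for $m\le L$, then $\|X^m\|\le N^{1+m/L}$ for all $m$, and
$N^{1/L}\to1$. So the series $zR(z)=\sum_m(\sqrt Nz)^{-m}X^m$ converges, and its
terms with $m>L$ sum to less than any power of $N$. Apply Lemma~\ref{l:pow} to
the other terms.
\end{proof}

\subsection{A small gap requires a trap}

Call an event \emph{negligible} if its probability is at most $g^n\exp(-N^c)$.
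Define
\[
h_+=g\,(1+xN^{-1/100}),\qquad T_i=\{1-M_{ii}\le h_+\}.
\]
Since $h_+\le1-x/2$, we have $\gamma\le1$ on $T_1$.

\begin{lemma}\label{l:trap}
The events $T_1\cap T_2$ and $\{g(M)\le g\}\setminus\bigcup_iT_i$ are negligible.
\end{lemma}

\begin{proof}
On $T_1\cap T_2$ the upper left $2\times2$ block $A$ of $U$ has
$\det(I-A^*A)\le h_+^2$, by Hadamard's inequality. By \eqref{eq:block} the
probability is at most
$N^4h_+^{2N-8}\le N^4g^n\exp(2xN^{0.99}-x(N-7))$, which is negligible.

For the second event put $\eta=10^{-3}$. Let $\mathcal R$ be the set of unitary
$U_0$ whose associated matrices satisfy, for all $|z|\ge\rho$,
\[
\|M_0\|_\infty\le N^{\eta-1},\quad\|B_0\|\le N^{\eta-1/2},\quad
\|zR_0(z)\|\le N^\eta,\quad\|zR_0(z)-I\|_\infty\le N^{\eta-1/2}.
\]
By Lemmas~\ref{l:pow} and \ref{l:res}, $\Pr(\mathcal R)\ge1/2$. Suppose that
$Bf=\lambda f$ with $f\neq0$ and $|\lambda|\ge x$.

\emph{Case 1: $g\ge N^{-1/50}$.} Here $\log(1/g)\le Cx\log N$. By
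Fact~\ref{f:conc}, outside an event of negligible probability $g^{2N}$ we have
$U=U_0+H$ with $U_0\in\mathcal R$ and $\|H\|_2^2\le N^\eta x$. By
\eqref{eq:split} and $x\ge N^{-1/2}$,
\[
B=B_0+E+S(H),\qquad\|E\|_2\le2xN^{\eta-1/4},\qquad\|S(H)\|_1\le N^\eta x .
\]
Normalise $\|f\|_\infty=1$, so that $\|S(H)f\|_1\le N^\eta x$. The identity
$\lambda f=\lambda R_0(\lambda)(Ef+S(H)f)$ gives first $\|f\|\le2N^{2\eta}$, and
then
\[
\|\lambda f-S(H)f\|_\infty\le xN^{-1/5}.
\]
Hence the set $J=\{j:|f_j|\ge N^{-1/10}\}$ has at most $N^{1/9}$ elements. Since
$S(H)_{jk}\le M_{jk}+|E_{jk}|$, we also obtain
\begin{equation}\label{eq:sub}
x|f_j|\le\sum_{k\in J}M_{jk}|f_k|+\delta_1x\quad(j\in J),\qquad
\delta_1=N^{-1/11}.
\end{equation}
Choose $i$ with $|f_i|=1$, and let $A$ be the $J\times J$ block of $U$. By
\eqref{eq:sub},
\[
\|A\|^2\ge\sum_{k\in J}M_{ik}\ge x(1-\delta_1).
\]

Put $\delta_2=N^{-1/15}$ and suppose that $\|A\|_2^2>x(1+\delta_2)$. The
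function $(1-t)e^t$ decreases from 1 on $[0,1]$. Applying it to the eigenvalues
of $A^*A$, and using $\delta_1/g\le\delta_2/2$, we get
\[
\det(I-A^*A)\le(g+\delta_1x)e^{-\delta_2x}\le g\,e^{-\delta_2x/2}.
\]
By \eqref{eq:block}, the probability that some principal block of size at most
$N^{1/9}$ has this property is at most
$\sum_{k\le N^{1/9}}N^{k+k^2}(ge^{-\delta_2x/2})^{N-2k}$. This is negligible,
because $\delta_2xN\ge N^{13/30}$.

We may thus assume $\|A\|_2^2\le x(1+\delta_2)$. The rows of $S(A)$ other than
row $i$ then have total mass at most $2\delta_2x$. By \eqref{eq:sub},
$|f_j|\le3\delta_2$ for $j\in J\setminus\{i\}$. Now \eqref{eq:sub} with $j=i$
gives $1-M_{ii}\le g+7\delta_2x\le h_+$.

\emph{Case 2: $g<N^{-1/50}$.} We first prove the following, by a level set
argument of Cheeger type. If $0<t\le N^{-1/200}$, then outside an event of
probability $t^{3N/2}$,
\begin{equation}\label{eq:cheeger}
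\|B\|\ge1-t\quad\Longrightarrow\quad\|M\|_\infty\ge1-t^{0.9}.
\end{equation}
Take real unit vectors $\psi,\psi'\perp\one$ with $\psi'^TM\psi\ge1-t$. Then
\begin{equation}\label{eq:dir}
\sum_{i,j}M_{ij}(\psi'_i-\psi_j)^2\le2t .
\end{equation}
Let $\kappa=t^{1/100}$. If $t\le N^{-50}$, then
$\|\psi\|_\infty\ge N^{-1/2}\ge\kappa$. Otherwise, outside an event of
probability $t^{2N}$, we have $U=U_0+H$ with $U_0\in\mathcal R$ and
$\|H\|_2^2\le C\log N$. Then \eqref{eq:split} gives
$1-t\le o(1)+C\|\psi\|_\infty\log N$, and again $\|\psi\|_\infty\ge\kappa$.
Changing both signs if necessary, assume $\max_j\psi_j\ge\kappa$.

At most $8\kappa^{-2}$ coordinates of $\psi$ and $\psi'$ lie in
$[\kappa/2,\kappa]$. So some open subinterval of length $\kappa^3/18$ contains
none of them. Let $J$ and $J'$ be the sets of indices where $\psi$ and $\psi'$,
respectively, lie above this subinterval. The set $J$ is nonempty, and it is
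proper since $\psi\perp\one$. By \eqref{eq:dir}, the total mass of $M$ on
$J'\times J^c$ and $J'^c\times J$ is at most $648t\kappa^{-6}\le t^{0.9}<1$. As
$M$ is doubly stochastic, $|J|=|J'|=:k$. Passing to complements if necessary,
we may assume $1\le k\le N/2$.

If $k=1$ we have the conclusion of \eqref{eq:cheeger}. In general the
$J'\times J$ block $A$ of $U$ has $\|I-A^*A\|\le t^{0.9}$. By \eqref{eq:block},
such a block with $k\ge2$ exists with probability at most
\[
\sum_{2\le k\le N/2}N^{2k}t^{0.9k(N-k)}\le Nt^{1.7(N-2)}.
\]
This proves \eqref{eq:cheeger}, and with it
\begin{equation}\label{eq:crude}
\Pr\{\|B\|\ge1-t\}\le2N^2t^{0.9(N-1)}.
\end{equation}

By \eqref{eq:cheeger} with $t=g$, we may assume that $h:=1-M_{ij}\le g^{0.9}$
for some pair $i,j$. For each fixed pair, use \eqref{eq:U} and \eqref{eq:B}
after moving row $i$ and column $j$ to the first position. The matrix
$V'=V-2uv^*=V_1(I-2e_1e_1^T)V_2^*$ is CUE$(n)$ and independent of $h$. Also
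$\|D-V'\|_2\le h$, so $\|B'-\Pi S(V')\Pi\|\le2h$. Apply \eqref{eq:crude} in
dimension $n$ with $t=2g^{1/3}$. The probability that some pair has both
$h\le g^{0.9}$ and $\|B'\|\ge1-g^{1/3}$ is $O(N^42^Ng^{1.2(N-2)})$, which is
negligible. So we may assume $\|B'\|<1-g^{1/3}$.

Up to $O(g^{0.9})$ in norm, $B$ is the orthogonal sum of the map
$\phi_j\mapsto\phi_i$ and of $B'$. Normalise $\|f\|=1$. Then $\|Bf\|\ge1-g$
forces $1-|\phi_j^Tf|^2=O(g^{0.9-1/3})$. Thus $f$ is within $o(1)$ of a multiple
of $\phi_j$, while $\lambda f=Bf$ is within $o(1)$ of a multiple of $\phi_i$.
Since $\phi_i^T\phi_j=-1/n$ for $i\ne j$, we must have $i=j$. Now
\eqref{eq:ineq} applies with $|\sigma(\lambda)|\le2g^{-1/3}$, and gives
$h\le g(1+4g^{0.56})\le h_+$.
\end{proof}

\subsection{The eigenvalue created by a trap}

In this subsection $h$ is fixed, and probabilities refer to $(V_1,V_2)$ in
\eqref{eq:U}. The difficulty is that $p$ and $q$ are not independent of $B'$.

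\begin{lemma}\label{l:sigma}
Uniformly in $h\in[0,1]$, we have
$\|u\|_\infty+\|v\|_\infty+\|D\|_\infty\prec N^{-1/2}$. Simultaneously for
$\rho\le|z|\le2$,
\begin{equation}\label{eq:typ}
\|zR'(z)\|\prec1,\qquad\|R'(z)^Tp\|_\infty+\|R'(z)q\|_\infty\prec N^{-1/2},
\qquad\sigma(z)\prec N^{-1}.
\end{equation}
On an extended probability space there is a real random variable $Z$, whose law
does not depend on $h$, such that
\begin{equation}\label{eq:Z}
ng\,\sigma(x)=Z+O_\prec(N^{-1/2}),\qquad
\E e^{sZ}=e^{s^2\nu/2}+O(N^{-1/2+\delta})\quad(s=1,2).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: decoupling.} Let $W$ be a CUE$(n)$ matrix independent of $u$ and
$v$, and put $u'=Wv$ and $v'=W^*u$. The matrix
$Q=I-(u'-u)(u'-u)^*/(1-u^*u')$ is unitary, depends only on $u$ and $u'$, and
maps $u'$ to $u$. We may therefore take $V=QW$. Then $D=W+Y$, where
\[
Y=-\frac{(u'-u)(v-v')^*}{1-u^*u'}-(1+\sqrt{1-h})\,uv^* .
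\]
Each of $u,v,u',v'$ is a uniform unit vector, so its entries are
$O_\prec(N^{-1/2})$. Likewise $u^*u'\prec N^{-1/2}$. Thus, with very high
probability, $Y$ is a combination with bounded coefficients of the matrices
$\alpha\beta^*$, where $\alpha\in\{u,u'\}$ and $\beta\in\{v,v'\}$. In particular
$\|Y\|_\infty\prec N^{-1}$ and $\|D\|_\infty\prec N^{-1/2}$.

Let $B_W=\Pi S(W)\Pi$ and $R_W(z)=(z-B_W)^{-1}$. Then
\[
B'=B_W+\Pi\Delta\Pi,\qquad\Delta=2\re(\bar W\circ Y)+S(Y).
\]
Since $\bar W\circ\alpha\beta^*=\diag(\alpha)\bar W\diag(\bar\beta)$, we have
$\|\Delta\|\prec N^{-1}$. Lemma~\ref{l:res} in dimension $n$ now gives
$\|zR'\|\prec1$ and $\|R'-R_W\|\prec1$.

The squared moduli of a uniform unit vector are normalised independent
exponential variables. So
\[
p=\frac{\Pi\xi}{n+\one^T\xi},\qquad q=\frac{\Pi\zeta}{n+\one^T\zeta},
\]
where $\xi$ and $\zeta$ are vectors of independent centred exponential
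variables, independent of each other and of $W$. The denominators are
$n(1+O_\prec(N^{-1/2}))$, and $\|p\|+\|q\|\prec N^{-1/2}$. Put $a=R_W^Tp$,
$b=R_Wq$ and $\sigma_W=p^TR_Wq$. Then $a,b\perp\one$, and Fact~\ref{f:quad} gives
\[
\|a\|_\infty+\|b\|_\infty\prec N^{-1/2},\qquad\sigma_W\prec N^{-1}.
\]
These bounds hold simultaneously in $z$, by a union bound over a grid of mesh
$N^{-3}$. The resolvent identity gives
\begin{equation}\label{eq:exp}
\sigma=\sigma_W+a^T\Delta b+O_\prec(N^{-3/2}),
\end{equation}
and \eqref{eq:typ} follows.

\emph{Step 2: the first order term.} Let $z=x$, so that $a$ and $b$ are real. We
show that $a^T\Delta b\prec N^{-3/2}$. This quantity is a combination with
bounded coefficients of the terms
\[
\beta^*G\alpha,\qquad\overline{\beta^*G\alpha},\qquad
\bigl(\tilde\alpha^*\diag(a)\alpha\bigr)\bigl(\beta^*\diag(b)\tilde\beta\bigr),
\]
where $G=\diag(b)W^*\diag(a)$, $\alpha,\tilde\alpha\in\{u,u'\}$ and
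$\beta,\tilde\beta\in\{v,v'\}$.

Condition on $W$, $S(u)$ and $S(v)$. This fixes $a$ and $b$, and leaves the $2n$
phases of the entries of $u$ and $v$ independent and uniform. Each of
$u,v,u',v'$ is the image of the vector of phases under a matrix of norm
$O_\prec(N^{-1/2})$. By Fact~\ref{f:quad}, a sesquilinear form in two of these
vectors with matrix $K$ is within $O_\prec(\|K\|_2/N)$ of its conditional mean.

For $\beta^*G\alpha$ we have $\|G\|_2\le\|b\|_\infty\|a\|\prec N^{-1/2}$. The
conditional mean vanishes except for $v^*Gu'$ and $v'^*Gu$, where it equals
$a^TB_W(b\circ S(v))$ and $(a\circ S(u))^TB_Wb$. Both are $O_\prec(N^{-3/2})$,
because $\|B_W\|\prec N^{-1/2}$. Hence $\beta^*G\alpha\prec N^{-3/2}$.

The conditional mean of $\tilde\alpha^*\diag(a)\alpha$ is $0$, $a^Tq=\sigma_W$
or $a^TB_Wp$, and $\|\diag(a)\|_2\prec1$. So this form is $O_\prec(N^{-1})$.
Also $|\beta^*\diag(b)\tilde\beta|\le\|b\|_\infty\prec N^{-1/2}$. This proves the
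claim.

\emph{Step 3: the exponential moments.} By \eqref{eq:exp} and Step 2,
\[
ng\,\sigma(x)=\xi^T\chi+O_\prec(N^{-1/2}),\qquad
\chi=K\zeta,\qquad K=\frac gn\,\Pi R_W(x).
\]
Lemma~\ref{l:res} gives $\|K\|\prec N^{-1/2}$ and
$\|K\|_2^2=g^2\nu+O_\prec(N^{-1/2})$. Here $\nu=O(1)$ and
$(1-g^2)\nu=O(1/(Nx))=O(N^{-1/2})$. Since $\|K^TK\|_2\prec N^{-1/2}$,
Fact~\ref{f:quad} shows that with very high probability
\[
\|\chi\|_\infty\le N^{-1/2+\delta},\qquad
\bigl|\|\chi\|^2-\nu\bigr|\le N^{-1/2+\delta}.
\]
This event depends only on $W$ and $\zeta$. Set $Z=\xi^T\chi$ on it and $Z=0$
elsewhere. On the event,
\[
\E(e^{sZ}\mid W,\zeta)=\prod_j\frac{e^{-s\chi_j}}{1-s\chi_j}
=\exp\Bigl(\tfrac12s^2\|\chi\|^2+O(\|\chi\|_\infty\|\chi\|^2)\Bigr),
\]
and \eqref{eq:Z} follows.
\end{proof}

Now write $h=ge^{y/n}$ and
\[
\Psi(y)=\Pr\{g(M)\le g\mid 1-M_{11}=ge^{y/n}\},\qquad y_+=n\log(h_+/g).
\]
The variable $y$ has density $g^ne^y$, and $N^{0.48}\le y_+\le xN^{0.99}$. For
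large $y$ this density outweighs the exceptional probabilities in
Lemma~\ref{l:sigma}, so a separate estimate is needed.

\begin{lemma}\label{l:tail}
Fix $c_0>0$. For large $N$ and $N^{c_0}\le y\le y_+$ we have $\Psi(y)\le e^{-2y}$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $c_0$, and let $\lesssim$ hide factors
$N^{C\eta}$ with $C$ absolute. Let $\mathcal R$ be the set of pairs $(V_1,V_2)$
for which the bounds on $u,v,D$ in Lemma~\ref{l:sigma}, and \eqref{eq:typ}, hold
with the factor $N^\eta$. By Fact~\ref{f:conc}, outside an event of probability
$e^{-2y}$ our pair lies within squared distance $d=Cy/N$ of a point of
$\mathcal R$. We mark quantities at that point with the subscript 0. Note that
$N^{-1}\le d\le CxN^{-1/100}$.

Let $\hat p=p-p_0$, $\hat q=q-q_0$ and $\hat B=B'-B'_0$. By \eqref{eq:split},
each of these is the projection of a sum of two terms. One has
$\|\cdot\|_2\lesssim\sqrt{d/N}\le d$, and the other has $\|\cdot\|_1\lesssim d$.
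So all three have norm $\lesssim d$. In particular, for $x\le|z|\le1$ the
resolvent $R'(z)$ exists and $\|R'(z)\|\lesssim1/x$.

Put $a=R_0'(z)^Tp_0$ and $b=R_0'(z)q_0$. These vectors are orthogonal to $\one$
and have entries $\lesssim N^{-1/2}$. The resolvent identity gives exactly
\[
\sigma=\sigma_0+\hat p^Tb+a^T\hat q+a^T\hat Bb
+(\hat p+\hat B^Ta)^TR'(z)(\hat q+\hat Bb).
\]
Therefore
\[
N|\sigma(z)|\lesssim1+\sqrt{Nd}+\sqrt N\,d+Nd^2/x\lesssim\sqrt y+yN^{-1/100}.
\]
For small $\eta$ this implies $|\sigma(z)|\le y/4N$. If $B$ had an eigenvalue of
modulus at least $x$, then \eqref{eq:ineq} would give
$g\ge ge^{y/n}(1-y/4N)>g$, which is impossible.
\end{proof}

\subsection{Integration over the escape probability}

\begin{proof}[Proof of Theorem~\ref{th}]
By Lemma~\ref{l:trap}, symmetry and inclusion--exclusion,
\begin{equation}\label{eq:int}
F_N(g)=Ng^n\left(\int_{-\infty}^{y_+}e^y\Psi(y)\,dy+O(e^{-N^c})\right).
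\end{equation}
Let $\mathcal G$ be the event that all the $\prec$ bounds stated in
Lemma~\ref{l:sigma} hold with the factor $N^{\delta/10}$. Choose
$0<c_0\le\delta/10$ so small that $\Pr(\mathcal G^c)\le e^{-3y_0}$ for all $h$,
where $y_0=N^{c_0}$. By Lemma~\ref{l:tail}, the range $|y|>y_0$ contributes
$O(e^{-y_0})$ to the integral.

Let $|y|\le y_0$ and assume $\mathcal G$. Then $1-\gamma=x+O(y_0/N)$, so on both
circles $|z|=\rho$ and $|z|=2$ we have $|z-1+\gamma|\ge cN^{-1/2}>|\sigma(z)|$.
By Rouch\'e's theorem, \eqref{eq:root} has exactly one root $\lambda$ between
these circles. It is the only eigenvalue of $B$ of modulus at least $\rho$, and
so it is real. It lies within $O(N^{-1+\delta/10})$ of both $x$ and $M_{11}$.

Cauchy's estimate on a disc of radius $cN^{-1/2}$ about $x$ gives
$\sigma(\lambda)=\sigma(x)+O(N^{-3/2+\delta/5})$. Taking logarithms in
\eqref{eq:root} and using \eqref{eq:Z}, we obtain
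\[
n\log\frac{g(M)}g=y+n\log\frac Nn+n\log\bigl(1-h\sigma(\lambda)\bigr)
=y+1-Z+O(N^{-1/2+\delta/5}).
\]
With $\theta=N^{-1/2+\delta}$, it follows that for $|y|\le y_0$
\[
\Pr\{Z\ge y+1+\theta\}-e^{-3y_0}\le\Psi(y)\le\Pr\{Z\ge y+1-\theta\}+e^{-3y_0}.
\]
Now
\[
\int_{-\infty}^\infty e^y\Pr\{Z\ge y+1\pm\theta\}\,dy=e^{-1\mp\theta}\,\E e^Z .
\]
Here too the range $|y|>y_0$ contributes $O(e^{-y_0})$, because
$\E e^{2Z}=O(1)$. By \eqref{eq:Z}, the integral in \eqref{eq:int} equals
$e^{-1+\nu/2}(1+O(\theta))$. This is \eqref{eq:main}.

The same computation shows that all but a vanishing fraction of $F_N(g)$ comes
from configurations in which, for some state, $|y|\le y_0$ and $\mathcal G$
holds. For these we have just verified the second assertion of the theorem.
\end{proof}

\section{Shape of the tail of $|\lambda_2|$}

For fixed $0<g<1$, Theorem~\ref{th} gives $F_N(g)\sim Ng^{N-1}/e$. At the other
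end of its range, for fixed $t>1$,
\[
\Pr\{\sqrt N\,|\lambda_2|\ge t\}\sim
N\exp\left(-t\sqrt N-\frac{t^2}2-1+\frac1{2(t^2-1)}\right).
\]
Thus the large deviations of $\sqrt N|\lambda_2|$ have speed $\sqrt N$. For the
matrices with independent subgaussian entries treated in \cite{Han} the speed
is $N$. One cannot take $\eps=0$ in the theorem, since the right-hand side of
\eqref{eq:main} is unbounded as $\sqrt N(1-g)$ decreases to 1.

The theorem also gives Conjecture 2 of \cite{B06}, with an explicit constant.

\begin{corollary}
For every $k>0$ we have $\limsup_{N\to\infty}N^{k/2}\,\E|\lambda_2|^k\le1$.
\end{corollary}

\begin{proof}
Let $x=(1+\eps)N^{-1/2}$. Then
$\E|\lambda_2|^k\le x^k+F_N(1-x)\le x^k+CNe^{-\sqrt N}$, and $\eps$ is arbitrary.
\end{proof}

In \cite{B01} the law of $|\lambda_2|$ was fitted by a generalised extreme value
distribution, whose shape parameter appeared to settle at a negative value. Such
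a distribution has a tail which vanishes like a fixed power at its endpoint. By
\eqref{eq:main}, the true tail ends at 1 and vanishes there like the power
$N-1$. The fit therefore cannot extend to the far tail. Our result does not
address its accuracy in the centre of the distribution.

\section{Conclusions}

We have sharpened the convergence $F_N(g)\to0$ of \cite{B01} to an asymptotic
formula, valid whenever $1-g\ge(1+\eps)N^{-1/2}$. The proof also identifies the
rare slowly relaxing chains. They have a state which is unusually hard to
leave, this state creates one real eigenvalue, and all remaining nontrivial
eigenvalues stay of order at most $N^{-1/2}$. Nearly periodic motion, and
bottlenecks involving several states, are much less likely.

We have not treated the range $\sqrt N(1-g)\le1+o(1)$, where the prefactor in
\eqref{eq:main} diverges and another mechanism should take over. It would also
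be interesting to know whether single traps dominate for the other circular
ensembles, and for the sparse evolution matrices of general quantum graphs.

\end{document}
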